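\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cO}{\mathcal O}
\newcommand{\U}{\mathbf U}
\newcommand{\Udot}{\dot{\mathbf U}}
\newcommand{\Uhat}{\widehat{\mathbf U}}
\newcommand{\Ui}{\mathbf U^\imath}
\newcommand{\Uidot}{\dot{\mathbf U}^\imath}
\newcommand{\ui}{\mathfrak u^\imath}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\bb}{\mathfrak b}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\Y}{\check E}
\newcommand{\la}{\lambda}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\one}{\mathbf 1}
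\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}

\title[Split $\imath$quantum groups at roots of $1$]{Quantum Frobenius and a tensor product theorem for split $\imath$quantum groups at roots of $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Quantum symmetric pairs, divided powers, quantum Frobenius, tensor product theorem, model homogeneous spaces}
\subjclass[2020]{Primary 17B37}

\begin{document}

\begin{abstract}
Bao and Sale constructed the quantum Frobenius homomorphism for $\imath$quantum groups at roots of $1$ of odd order. We determine it for split $\imath$quantum groups, of finite or Kac--Moody type, with no condition on the parity of the order. At even order its image need not come from a symmetric pair. In type ADE and at order divisible by $4$, it is the enveloping algebra of a subgroup $M\subset G$ such that $\C[G/M]$ contains every simple $G$-module once. Whenever Lusztig's Frobenius has a classical target, we also identify the Frobenius kernel and prove a Steinberg tensor product theorem for all finite-dimensional simple modules.
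\end{abstract}

\maketitle

\section{Introduction}

\subsection{}

Let $\U$ be a quantum group with generators $E_i,F_i,K_i^{\pm1}$. Specialize $q$ to a root of unity $\zeta$, so that $q_i$ becomes $\zeta_i$, and let $\ell_i$ be the order of $\zeta_i^2$. Up to signs, Lusztig's quantum Frobenius homomorphism is given on divided powers by
\[
F_i^{(r\ell_i)}\mapsto f_i^r/r!,\qquad F_i^{(n)}\mapsto 0\quad\text{if }\ell_i\nmid n,
\]
and likewise for $E_i$. Here $e_i,f_i,h_i$ are the Chevalley generators of a Kac--Moody algebra $\g^*$, and the order of $\zeta$ may be odd or even \cite[Chapter 35]{L93}. This map, the small quantum group and the tensor product theorem \cite{L89} are the foundation of the representation theory of $\U$ at roots of $1$.

\subsection{}

The split $\imath$quantum group $\Ui\subset\U$ is the coideal subalgebra generated by
\[
B_i=F_i+q_i^{-1}E_iK_i^{-1};
\]
see Letzter \cite{Le99} and Kolb \cite{Ko14}. It deforms the enveloping algebra of the fixed points of the Chevalley involution. Bao and Wang \cite{BW18,BW21} gave its modified version an integral form, which is generated by the $\imath$-divided powers $B_i^{(n)}$.

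Extending Lusztig's theory at roots of $1$ to $\imath$quantum groups is one of the open directions in Wang's survey \cite{W23}. Bao and Sale \cite{BS21} constructed a Frobenius homomorphism and a small $\imath$quantum group in finite type, and Bao and Song \cite{BSo22} constructed a Frobenius splitting in quasi-split type. Both papers assume that $\zeta$ has odd order, and the target of their Frobenius is the $\imath$quantum group at $q=1$. Song and Zhang \cite{SZ26a} study the De Concini--Kac form at odd order; see also \cite{SZ26b} for quantum symmetric spaces. To our knowledge, the Frobenius image has not been determined at even order, and no tensor product theorem has been proved for split $\imath$quantum groups at any order.

\subsection{}

We solve both problems. Call a node $i$ even or odd according to the parity of $\ell_i$. At an even node we prove that
\[
B_i^{(r\ell_i)}\mapsto x_i^r/r!,\qquad\text{where}\quad x_i=e_i+f_i\pm\sqrt{-1}\,h_i,
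\]
and that all other $B_i^{(n)}$ map to $0$. The element $x_i$ is \emph{nilpotent}, whereas an odd node contributes the semisimple element $x_i=e_i+f_i$. Apart from idempotents, the Frobenius image is the enveloping algebra of the Lie algebra $\m\subset\g^*$ generated by the $x_i$ (Theorem~\ref{thm:Fr}).

We give a presentation of $\m$ and of each integrable highest weight $\g^*$-module as an $\m$-module (Theorems~\ref{thm:pres} and~\ref{thm:V}). In finite type, $\m$ fails to be a symmetric subalgebra as soon as one node is even. If all nodes are even, it is the Lie algebra of a \emph{model subgroup} $M\subset G$, meaning that $\C[G/M]$ contains each simple $G$-module exactly once (Theorem~\ref{thm:model}). For instance, the $\imath$quantum group deforming $\mathfrak{so}_{2r+1}$ then maps onto $U(\mathfrak{sp}_{2r})$. The one deforming $\mathfrak{so}_{2r}$ maps onto the enveloping algebra of the stabilizer of a vector in $\mathfrak{sp}_{2r}$.

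Suppose next that no $\zeta_i$ has order congruent to $2$ modulo $4$. We construct a coaction of $U(\m)$ on the specialized $\imath$quantum group, and show that its coinvariants form the small $\imath$quantum group $\ui$ (Theorems~\ref{thm:delta} and~\ref{thm:small}). We deduce that the finite-dimensional simple modules are exactly the tensor products $L\otimes V$ in which $L$ stays simple over $\ui$ and $V$ is a simple $\m$-module (Theorem~\ref{thm:St}).

\subsection{}

Our starting point is the closed expansion, due to Berman and Wang \cite{BeW18}, of the $\imath$-divided powers in a PBW basis of quantum $\sll_2$. Its Cartan factors are $q^2$-binomial coefficients. When $\ell_i$ is even their denominators first vanish in degree $\ell_i/2$, and exactly one term of $B_i^{(\ell_i)}$ reaches this degree. That term produces the summand $\pm\sqrt{-1}\,h_i$. We isolate it in Theorem~\ref{thm:beta}, from which both the Frobenius map and the coaction are derived.

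Model homogeneous spaces were studied by Gelfand and Zelevinsky \cite{GZ84} and by Adams, Huang and Vogan \cite{AHV98}, and were classified by Luna \cite{Lu07}. What is new here is their appearance as Frobenius images. When all nodes are odd, the presentation of $\m$ is due to S.~Berman and Stokman \cite{Be89,St20}. In the simply laced even case its relations are of the kind satisfied by extremal elements; cf.\ \cite{DP08}. The passage from the coaction to the tensor product theorem is Clifford theory, in the spirit of \cite{CPS80}.

Throughout we keep the hypotheses \eqref{eq:hyp}, under which Lusztig's Frobenius is available in \cite{L93}. We do not treat non-split pairs, and we do not compute the dimensions of the simple $\ui$-modules.

\section{Formulae for $\imath$-divided powers at roots of $1$ and the algebra $\Ui_\zeta$}

\subsection{The quantum group}

Let $(I,\cdot)$ be a connected Cartan datum with Cartan matrix $(a_{ij})$, and put $q_i=q^{i\cdot i/2}$. We use the simply connected root datum. Thus a weight is a tuple $\la=(\la_i)\in X=\Z^I$, and $(\alpha_j)_i=a_{ij}$.

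Let $\Udot$ be the modified quantum group over $\C(q)$ \cite[Chapter 23]{L93}. The product $\Uhat=\prod_{\la}\Udot\one_\la$ is a unital algebra acting on all weight modules. It contains $E_i$, $F_i$ and all functions on $X$, such as $K_i\colon\la\mapsto q_i^{\la_i}$. Put $\Y_i=q_i^{-1}E_iK_i^{-1}$. Then $\Y_i^{(a)}=q_i^{-a^2}E_i^{(a)}K_i^{-a}$, and
\begin{equation}\label{eq:Delta}
\Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i,\qquad
\Delta(\Y_i)=\Y_i\otimes K_i^{-1}+1\otimes\Y_i .
\end{equation}
We grade $\Udot$ by $\Z[I]$, with $\deg E_i=i=-\deg F_i$. The \emph{height} of a degree is the sum of its coefficients. The \emph{lowest component} of an element always refers to the height grading.

Fix a root of unity $\zeta\in\C$, put $\zeta_i=\zeta^{i\cdot i/2}$, and let $\ell_i$ be the order of $\zeta_i^2$. We assume (cf.\ \cite[35.1.2]{L93}) that
\begin{equation}\label{eq:hyp}
\begin{gathered}
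\ell_i\ge2\ \text{ for all } i,\qquad \ell_i\ge1-a_{ij}\ \text{ for all } i\ne j,\\
\text{and the Dynkin diagram has no odd cycles.}
\end{gathered}
\end{equation}
Let $\cO$ be the localization of $\C[q]$ at $q=\zeta$. We write $\Udot_\cO$ and $\U^-_\cO$ for the divided power forms over $\cO$, and $\Udot_\zeta$ and $\U^-_\zeta$ for their specializations. The algebras $\Uhat_\cO$ and $\Uhat_\zeta$ are the corresponding products over $\la$.

Define functions $J_i$ and $C_i$ on $X$, and scalars $\gamma_i$, by
\[
J_i(\la)=\zeta_i^{\ell_i\la_i}\in\{\pm1\},\qquad
C_i(\la)=\lceil\la_i/\ell_i\rceil,\qquad
\gamma_i=\begin{cases}0&i\text{ odd},\\-\zeta_i^{\binom{\ell_i}{2}}&i\text{ even}.\end{cases}
\]
If $i$ is even then $\zeta_i^{\ell_i}=-1$, so $J_i(\la)=(-1)^{\la_i}$ and $\gamma_i^2=-1$.

\subsection{The $\imath$-divided powers}

When only one node is involved we drop it from the notation, writing $q,\zeta,\ell,\la$ for $q_i,\zeta_i,\ell_i,\la_i$. With $B=F+\Y$, set
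\begin{align*}
B^{(2m)}_\ev&=\frac{1}{[2m]!}\prod_{k=0}^{m-1}(B^2-[2k]^2),&
B^{(2m+1)}_\ev&=\frac{B}{[2m+1]!}\prod_{k=1}^{m}(B^2-[2k]^2),\\
B^{(2m)}_\odd&=\frac{1}{[2m]!}\prod_{k=1}^{m}(B^2-[2k-1]^2),&
B^{(2m+1)}_\odd&=\frac{B}{[2m+1]}\,B^{(2m)}_\odd .
\end{align*}
Let $B^{(n)}\in\Uhat$ be equal to $B^{(n)}_\ev$ on even weights and to $B^{(n)}_\odd$ on odd weights. It lies in $\Uhat_\cO$ by \cite[Propositions 2.8 and 3.5]{BeW18}.

For $p\in\{0,1\}$ put
\[
H^p_{m,c}=\prod_{k=1}^c\frac{q^{4(k-m)}K^{-2}-q^{2p}}{q^{4k}-1}.
\]
We need three of the formulae in \cite[Theorems 2.5 and 3.1]{BeW18}. For $m\ge1$,
\begin{align}
B^{(2m)}_\ev&=\sum_{a+b+2c=2m}q^{\binom{2c}{2}-ab}\,\Y^{(a)}H^0_{m,c}F^{(b)},\label{eq:BW1}\\
B^{(2m)}_\odd&=\sum_{a+b+2c=2m}q^{\binom{2c}{2}-ab}\,\Y^{(a)}H^1_{m,c}F^{(b)},\label{eq:BW2}\\
B^{(2m-1)}_\ev&=\sum_{a+b+2c=2m-1}q^{\binom{2c+1}{2}-ab}\,\Y^{(a)}H^0_{m,c}F^{(b)}.\label{eq:BW3}
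\end{align}

For $N\in\Z$ write $\binom Nc_Q=\prod_{k=1}^c(Q^{N-c+k}-1)/(Q^k-1)\in\Z[Q^{\pm1}]$. Then
\begin{equation}\label{eq:H}
H^p_{m,c}\one_{2\nu-p}=q^{2pc}\binom{c-m-\nu}{c}_{q^4}\one_{2\nu-p}\qquad(\nu\in\Z).
\end{equation}
Recall also the $q$-Lucas formula. If $Q$ has order $r$ and $0\le N_0,c_0<r$, then
\begin{equation}\label{eq:Lucas}
\binom{rN_1+N_0}{rc_1+c_0}_Q=\binom{N_1}{c_1}\binom{N_0}{c_0}_Q\qquad(N_1\in\Z,\ c_1\in\N).
\end{equation}

\subsection{The formula for $\beta_i$}

If $i$ is even, put $\beta_i=B_i^{(\ell_i)}$. If $i$ is odd, put $\beta_i=B_{i,\ev}^{(\ell_i)}$, using this one polynomial on weights of both parities.

\begin{thm}\label{thm:beta}
We have $\beta_i\in\Uhat_\cO$. Its image in $\Uhat_\zeta$ is
\begin{equation}\label{eq:beta}
\beta_i=F_i^{(\ell_i)}+\Y_i^{(\ell_i)}+\gamma_iJ_iC_i+R_i,
\end{equation}
where $R_i$ is a $\C$-linear combination of monomials $\Y_i^aK_i^{-2k}F_i^bJ_i^s$ with $a+b>0$ and $a+b\equiv\ell_i\pmod2$.
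\end{thm}

We prove this in \S\ref{sec:pf:beta}.

\begin{example}
If $\zeta_i^2=-1$, then $\beta_i=F_i^{(2)}+\Y_i^{(2)}-\zeta_iJ_iC_i-\zeta_i\Y_iF_i$.
\end{example}

\subsection{The algebra $\Ui_\zeta$}

For $p\in X/2X$ let $\one_p$ be the characteristic function of $p$. The modified $\imath$quantum group is $\Uidot=\bigoplus_p\Ui\one_p\subset\Uhat$. Following \cite{BW18,BW21}, put $\Uidot_\cO=\Uidot\cap\Uhat_\cO$, and let $\Uidot_\zeta$ be its specialization.

Let $\Ui_\zeta\subset\Uidot_\zeta$ be the subalgebra generated by all $B_i$, $\beta_i$ and $J_i$, and let $\Gamma$ be the group generated by the $J_i$. For a word $w$ in the letters $F_i$ and $F_i^{(\ell_i)}$, denote by $w^\imath$ the same word in $B_i$ and $\beta_i$. The words $w$ span $\U^-_\cO$, because $F^{(a+\ell b)}$ is a unit multiple of $F^a(F^{(\ell)})^b$ for $0\le a<\ell$.

\begin{prop}\label{prop:basis}
Let $\mathcal W$ be a set of words which is a basis of $\U^-_\zeta$.
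\begin{enumerate}
\item The elements $w^\imath\one_p$, for $w\in\mathcal W$ and $p\in X/2X$, form a basis of $\Uidot_\zeta$. The map $\Uidot_\zeta\to\Uhat_\zeta$ is injective.
\item The elements $w^\imath J$, for $w\in\mathcal W$ and $J\in\Gamma$, form a basis of $\Ui_\zeta$.
\end{enumerate}
\end{prop}

\begin{proof}
Replacing $F_i$ by $B_i$ turns a monomial basis of $\U^-$ into a basis of $\Ui$ \cite[Proposition 6.2]{Ko14}. Hence the lowest component of a nonzero $u\in\Ui\one_p$ has the form $y\one_p$ with $y\in\U^-$. If $u\in\Uhat_\cO$, then $y\in\U^-_\cO$ by the triangular decomposition of $\Udot_\cO$.

By Nakayama's lemma $\mathcal W$ is a basis of $\U^-_\cO$. The element $w^\imath\one_p$ lies in $\Ui\one_p\cap\Uhat_\cO$ and has lowest component $w\one_p$. We can therefore cancel the lowest component of $u$ by subtracting an $\cO$-linear combination of such elements. Lowest components have height at most $0$, so after finitely many steps we reach zero. Thus the $w^\imath\one_p$ span $\Uidot_\cO$. Their images in $\Uhat_\zeta$ are linearly independent, since their lowest components are. This proves (1).

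The argument is unchanged if the cosets $p$ are replaced by the joint level sets $P$ of the $J_i$, because on such a set each $\beta_i$ is a single polynomial in $B_i$. The $\one_P$ have the same span as the linearly independent set $\Gamma$, and $J_iB_j=\pm B_jJ_i$. So the $w^\imath J$ form an $\cO$-basis of the algebra $\Ui\Gamma\cap\Uhat_\cO$, which contains all $B_i,\beta_i,J_i$. Together with (1), this gives (2).
\end{proof}

\begin{rem}
The proof of (1) also works with $B_i^{(\ell_i)}$ in place of $\beta_i$, so $\Uidot_\cO$ is the form generated by the $\imath$-divided powers. If all nodes are even, then $\Ui_\zeta=\Uidot_\zeta$. In general $\Uidot_\zeta$ is obtained from $\Ui_\zeta$ by adjoining the idempotents $\one_p$.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:beta}}\label{sec:pf:beta}

(1) Let $\ell=2m-1$ be odd. Then $\zeta^4$ has order $\ell$, so the denominators of all $H^0_{m,c}$ in \eqref{eq:BW3} are units of $\cO$. The terms with $(a,b)=(0,\ell)$ and $(\ell,0)$ are $F^{(\ell)}$ and $\Y^{(\ell)}$. In every other term $a,b<\ell$, so $[a]!$ and $[b]!$ are units, and $a+b$ is odd. These terms are $\cO$-linear combinations of monomials $\Y^aK^{-2k}F^b$, and they make up $R$.

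(2) Let $\ell=2m$ be even. Then $\zeta^4$ has order $m$. The terms of \eqref{eq:BW1} and \eqref{eq:BW2} with $c<m$ are treated as in (1). After multiplication by the projections $(1\pm J)/2$ they give $F^{(\ell)}+\Y^{(\ell)}+R$.

The remaining term has $c=m$ and $a=b=0$. By \eqref{eq:H}, its value on the weight $\la=2\nu-p$ is the Laurent polynomial $q^{\binom\ell2+p\ell}\binom{-\nu}{m}_{q^4}$. By \eqref{eq:Lucas} this specializes to
\[
-\gamma(-1)^p\lfloor-\nu/m\rfloor=\gamma(-1)^\la\lceil(\la+p)/\ell\rceil=\gamma(-1)^\la\lceil\la/\ell\rceil .
\]
The last equality holds because an odd $\la$ is not a multiple of $\ell$. Hence this term is $\gamma JC$. \qed

\section{The Lie algebra $\m$ and its action on $V(\mu)$}

This section describes the Lie algebra that will occur as the Frobenius image.

\subsection{The elements $x_i$}

The integers $a^*_{ij}=\ell_ja_{ij}/\ell_i$ form a symmetrizable generalized Cartan matrix \cite[2.2.4]{L93}. Note that
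\begin{equation}\label{eq:parity}
a^*_{ij}\text{ is even whenever $i$ is odd and $j$ is even.}
\end{equation}
Let $\g^*=\n^-\oplus\bb^+$ be the derived Kac--Moody algebra of this matrix, with generators $e_i,f_i,h_i$ and $[h_i,e_j]=a^*_{ij}e_j$. For $\mu\in\N^I$ let $V(\mu)$ be the simple module of highest weight $\mu$. Recall that $\n^-$ is presented by the Serre relations, and that $V(\mu)$ is the quotient of the Verma module by the singular vectors $f_i^{\mu_i+1}v_\mu$ \cite[Theorem 9.11 and Corollary 10.4]{Ka90}.

Let $\m\subset\g^*$ be the Lie subalgebra generated by
\[
x_i=e_i+f_i+\gamma_ih_i\qquad(i\in I).
\]
On the two-dimensional module of $\mathfrak s_i=\langle e_i,f_i,h_i\rangle$, the element $x_i$ has eigenvalues $\pm\sqrt{1+\gamma_i^2}$. So its characteristic polynomial on the simple $\mathfrak s_i$-module of dimension $m+1$ is
\[
P_{i,m}(t)=\begin{cases}\prod_{k=0}^m(t-m+2k)&i\text{ odd},\\ t^{m+1}&i\text{ even}.\end{cases}
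\]

\subsection{The presentation of $\m$}

Fix a set $\mathcal Y$ of words in the alphabet $I$ such that the monomials $y(f)$, for $y\in\mathcal Y$, form a basis of $U(\n^-)$.

\begin{thm}\label{thm:pres}
\leavevmode
\begin{enumerate}
\item The Lie algebra $\m$ is presented by the generators $x_i$ and the relations
\begin{equation}\label{eq:rel}
P_{i,m}(\ad x_i)\,x_j=-2\,\delta_{m,1}\,\gamma_i\gamma_j\,a^*_{ji}\,x_i\qquad(i\ne j,\ m=-a^*_{ij}).
\end{equation}
\item The monomials $y(x)$, for $y\in\mathcal Y$, form a basis of $U(\m)$. Every word of length $n$ in the $x_i$ is a linear combination of those of length at most $n$.
\item We have $\g^*=\m\oplus\bb^+$.
\end{enumerate}
\end{thm}

We prove this in \S\ref{sec:pf:pres}.

\begin{example}\label{ex:A}
Take type $A_n$, with $\ell_i$ even. After rescaling and conjugating by a diagonal matrix, $x_i$ becomes $h_i+f_i-e_i$. Give $\C^{n+1}$ the skew form $\langle v_a,v_b\rangle=(-1)^{a+b}\operatorname{sgn}(b-a)$, and put $u_i=v_i+v_{i+1}$. Then $x_i=\langle u_i,\cdot\rangle u_i$. Hence $\m$ preserves the form and kills $v=\sum_av_a$.

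If $n$ is even, then $v$ spans the radical of the form and the $u_i$ span a complement. If $n$ is odd, the form is nondegenerate. Since $\dim\m=n(n+1)/2$, we get $\m\cong\mathfrak{sp}_n$ for $n$ even, while $\m$ is the stabilizer of $v$ in $\mathfrak{sp}_{n+1}$ for $n$ odd.
\end{example}

\subsection{The simple $\g^*$-modules $V(\mu)$}

\begin{thm}\label{thm:V}
For $\mu\in\N^I$, the map $u\mapsto uv_\mu$ induces an isomorphism
\[
U(\m)\Big/\sum_{i\in I}U(\m)\,P_{i,\mu_i}(x_i)\ \cong\ V(\mu).
\]
Consequently $V(\mu)/\m V(\mu)$ is one-dimensional if $\mu_i$ is even for every odd node $i$, and it is zero otherwise.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:pres}(3), the Verma module is free over $U(\m)$ on $v_\mu$, and a singular vector $w$ generates the submodule $U(\m)w$. The same holds for the Verma module of $\mathfrak s_i$ and the algebra $\C[x_i]$. So $f_i^{\mu_i+1}v_\mu=P(x_i)v_\mu$ for a monic polynomial $P$, and $\C[x_i]/(P)$ is the simple $\mathfrak s_i$-module of dimension $\mu_i+1$. Thus $P=P_{i,\mu_i}$, which gives the isomorphism. The coinvariants are the quotient of $\C$ by the numbers $P_{i,\mu_i}(0)$.
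\end{proof}

Let $\omega$ be the involution of $\g^*$ with $e_i\leftrightarrow f_i$ and $h_i\mapsto-h_i$.

\begin{thm}\label{thm:model}
Assume finite type, and let $G$ be the simply connected group with Lie algebra $\g^*$.
\begin{enumerate}
\item For some $u$ in the Borel subgroup $B^+\subset G$, the algebra $\m$ is the fixed point algebra of $\Ad(u)\circ\omega$. In particular $\m$ is the Lie algebra of a closed connected subgroup $M$.
\item The $G$-module $\C[G/M]$ is the sum, with multiplicity one, of those $V(\mu)$ for which $\mu_i$ is even at every odd node. If all nodes are even, then $M$ is a model subgroup.
\item If some node is even, then $\m$ is not the fixed point algebra of an involution of $\g^*$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The elements $x_i'=\omega(x_i)$ are obtained from the $x_i$ by changing the signs of all $\gamma_i$. Theorems~\ref{thm:pres} and~\ref{thm:V} apply to them, with the same relations and the same polynomials. So there is a unique linear automorphism $u_\mu$ of $V(\mu)$ with $u_\mu v_\mu=v_\mu$ and $u_\mu x_i'=x_iu_\mu$ for all $i$.

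The submodule $V(\mu+\nu)\subset V(\mu)\otimes V(\nu)$ is generated from $v_\mu\otimes v_\nu$ by the $x'_i$. Hence $u_\mu\otimes u_\nu$ restricts on it to $u_{\mu+\nu}$, and the transposes of the $u_\mu$ form an automorphism of the algebra $\bigoplus_\mu V(\mu)^*$. This algebra is the multihomogeneous coordinate ring of $G/B^+\subset\prod_k\mathbb P(V(\varpi_k))$, where the $\varpi_k$ are the fundamental weights. So the $u_{\varpi_k}$ induce an automorphism of $G/B^+$ which acts trivially on the Picard group. Such an automorphism comes from an element $u\in G$ \cite{De77}.

The image of $G/B^+$ in $\mathbb P(V(\varpi_k))$ is irreducible and spans, so $u$ and $u_{\varpi_k}$ agree up to a scalar. It follows that $u\in B^+$ and $\Ad(u)x_i'=x_i$. Thus $\Ad(u)\circ\omega$ fixes $\m$.

Suppose it also fixes $y\in\bb^+$. Then $\omega(y)=\Ad(u^{-1})y\in\bb^+$, so $y$ lies in the Cartan subalgebra. Comparing Cartan components gives $-y=y$. Now (1) follows from Theorem~\ref{thm:pres}(3).

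(2) This follows from Theorem~\ref{thm:V}, since $\C[G/M]=\bigoplus_\mu V(\mu)\otimes(V(\mu)^*)^{\m}$.

(3) An involution whose fixed point algebra has dimension $\dim\n^-$ is split. By the Cartan--Helgason theorem its spherical weights lie in $2\N^I$. If $i$ is even, however, $V(\varpi_i)$ occurs in $\C[G/M]$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pres}}\label{sec:pf:pres}

(1) We first check \eqref{eq:rel} in $\g^*$. Each of $e_j$ and $f_j$ generates a simple $\mathfrak s_i$-module of dimension $m+1$, and is therefore killed by $P_{i,m}(\ad x_i)$. It remains to compute $\gamma_jP_{i,m}(\ad x_i)h_j$, and we may assume that $j$ is even. Write
\[
h_j=\tfrac12a^*_{ji}h_i+z,\qquad[z,\mathfrak s_i]=0 .
\]

If $m=0$, then $h_j=z$ and the result is $0$. Suppose $m\ge2$. If $i$ is odd then $m$ is even by \eqref{eq:parity}, so for either parity of $i$ the polynomial $P_{i,2}$ divides $P_{i,m}$. As $P_{i,2}(\ad x_i)$ kills $h_i$ and $z$, the result is again $0$.

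If $m=1$, then $i$ is even by \eqref{eq:parity}. The $2\times2$ matrix $x_i$ has rank one and square zero, so
\[
[x_i,[x_i,h_i]]=-2x_ih_ix_i=-2\operatorname{tr}(x_ih_i)\,x_i=-4\gamma_ix_i .
\]
This gives the right-hand side of \eqref{eq:rel}.

(2) Let $\widetilde\m$ be the Lie algebra presented by \eqref{eq:rel}, and filter $U(\widetilde\m)$ by word length. The part of \eqref{eq:rel} of top length is the Serre relation $(\ad x_i)^{m+1}x_j=0$. So the associated graded algebra is a quotient of $U(\n^-)$, and the $y(x)$ of length at most $n$ span the $n$th filtered piece.

In $U(\g^*)$, graded by height, the lowest component of $y(x)$ is $y(f)$. Hence the $y(x)$ are linearly independent there. It follows that $U(\widetilde\m)\to U(\m)$ is bijective, which proves the first two assertions.

We also see that every non-scalar element of $U(\m)$ has a nonzero component of negative height, so $\m\cap\bb^+=0$. Finally, an iterated bracket of the $f_i$ differs from the same bracket of the $x_i$ by terms of greater height. Induction on the length gives $\m+\bb^+=\g^*$. \qed

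\section{Formulae for the quantum Frobenius homomorphism on $\Ui_\zeta$}

In this section $\zeta$ is any root of unity satisfying \eqref{eq:hyp}.

\subsection{Lusztig's Frobenius homomorphism}

Put $\varepsilon_i=\zeta_i^{\ell_i^2}\in\{\pm1\}$. We have $\varepsilon_i=-1$ exactly when the order of $\zeta_i$ is $2$ modulo $4$; in particular $\varepsilon_i=1$ at even nodes. Let $\Udot^*$ be the modified quantum group of $(a^*_{ij})$ with its $i$th parameter specialized to $\varepsilon_i$. We denote its generators by $E_i^*,F_i^*$ and its weights by $\mu\in\Z^I$.

By \cite[Theorem 35.1.9]{L93} there is an algebra homomorphism $\Fr\colon\Udot_\zeta\to\Udot^*$ with the following values. If $n=r\ell_i$ and $\la=(\ell_j\mu_j)_{j\in I}$, then
\[
\Fr(E_i^{(n)}\one_\la)=E_i^{*(r)}\one_\mu,\qquad\Fr(F_i^{(n)}\one_\la)=F_i^{*(r)}\one_\mu .
\]
All other $E_i^{(n)}\one_\la$ and $F_i^{(n)}\one_\la$ are sent to $0$. We extend $\Fr$ to the products $\Uhat_\zeta\to\Uhat^*$.

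Let $S_i=\Fr(J_i)$, which is the function $\mu\mapsto\varepsilon_i^{\mu_i}$. Choose $s_i\in\{0,1\}$ with $s_i\ne s_j$ for adjacent nodes, and put
\[
e_i=\varepsilon_iE_i^*S_i^{1-s_i},\qquad f_i=F_i^*S_i^{s_i},\qquad h_i\colon\mu\mapsto\mu_i .
\]
Since $[n]_{\varepsilon_i}=\varepsilon_i^{n-1}n$ and $\varepsilon_i^{a^*_{ij}}=\varepsilon_j^{a^*_{ji}}$, these elements satisfy the Chevalley--Serre relations. As in \cite[33.1--33.2]{L93}, this identifies $\Udot^*$ with the modified enveloping algebra of $\g^*$. In particular $U(\g^*)\subset\Uhat^*$, and
\begin{equation}\label{eq:Frgen}
\begin{gathered}
\Fr(F_i)=\Fr(\Y_i)=0,\qquad\Fr(C_i)=h_i,\\
\Fr(F_i^{(\ell_i)})=f_iS_i^{s_i},\qquad\Fr(\Y_i^{(\ell_i)})=e_iS_i^{s_i}.
\end{gathered}
\end{equation}

\subsection{The Frobenius image}

By Proposition~\ref{prop:basis} we may restrict $\Fr$ to $\Uidot_\zeta$. Let $\pi$ range over the choices of a parity of $\mu_i$ for each odd node $i$, and let $\one_\pi\in\Uhat^*$ be the corresponding characteristic function.

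\begin{thm}\label{thm:Fr}
\leavevmode
\begin{enumerate}
\item For every node $i$ we have $\Fr(B_i)=0$ and $\Fr(\beta_i)=x_iS_i^{s_i}$.
\item The image of $\Uidot_\zeta$ is $\bigoplus_\pi U(\m)\one_\pi$. If all $\varepsilon_i=1$, then $\Fr$ restricts to a surjection $\Ui_\zeta\to U(\m)$.
\item For every even node $i$ and every $n\in\N$,
\[
\Fr(B_i^{(n)})=\begin{cases}x_i^r/r!&\text{if }n=r\ell_i,\\0&\text{if }\ell_i\nmid n.\end{cases}
\]
\end{enumerate}
\end{thm}

For $\zeta$ of odd order, $\m$ is the fixed point algebra of $\omega$, in agreement with \cite{BS21}.

\subsection{Proof of Theorem~\ref{thm:Fr}}

(1) Apply \eqref{eq:Frgen} to \eqref{eq:beta}. Each monomial of $R_i$ contains $F_i$ or $\Y_i$, so $\Fr(R_i)=0$. If $\gamma_i\ne0$ then $S_i=1$. This gives the stated values.

(2) The nonzero elements among the $\Fr(\one_p)$ are the $\one_\pi$, and their span contains every $S_i$. By Proposition~\ref{prop:basis} and (1), the image of $\Uidot_\zeta$ is generated by the $x_j$ and the $\one_\pi$. For $i$ odd, the function $(-1)^{\mu_i}$ commutes up to sign with each $x_j$; for even $j$ this uses \eqref{eq:parity}. So the image is $\bigoplus_\pi U(\m)\one_\pi$. If all $\varepsilon_i=1$, then all $S_i=1$, and the second claim follows from (1).

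(3) Drop the index $i$. Only the weights $\la=\ell\mu$ matter, and they are even. So we use \eqref{eq:BW1} and \eqref{eq:BW3}, in which a term survives only if both divided powers have exponent divisible by $\ell$. For odd $n$ there is no such term.

Let $n=2m>0$, and consider the term containing $\Y^{(\ell a)}H^0_{m,k}F^{(\ell b)}$, where $\ell a+\ell b+2k=n$. Its Cartan factor acts on the weight $\ell\mu-2\ell b$. By \eqref{eq:H}, it acts by
\[
\binom{\frac\ell2(b-a-\mu)}{k}_{\zeta^4}.
\]
Since $\zeta^4$ has order $\ell/2$, formula \eqref{eq:Lucas} shows that this vanishes unless $k=c\ell/2$ for an integer $c$, and that it then equals $\binom{b-a-\mu}{c}$. Hence $\Fr(B^{(n)})=0$ unless $\ell\mid n$.

We have $\zeta^{\ell^2}=1$, and so $\Fr(\Y^{(\ell a)})=e^a/a!$. Since $\binom{\ell c}{2}=c\binom\ell2+\ell^2\binom c2$, we also have $\zeta^{\binom{\ell c}2}=(-\gamma)^c$. Therefore
\begin{equation}\label{eq:sum}
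\Fr(B^{(r\ell)})=\sum_{a+b+c=r}(-\gamma)^c\,\frac{e^a}{a!}\,\frac{f^b}{b!}\,\binom{b-a-h}{c}\ \in U(\sll_2).
\end{equation}

To evaluate the sum, let $t$ be a small complex number and put $d=1-\gamma t$. As $\gamma^2=-1$, in $SL_2$ we have
\[
\exp(tx)=\begin{pmatrix}1+\gamma t&t\\t&1-\gamma t\end{pmatrix}
=\exp(td^{-1}e)\begin{pmatrix}d^{-1}&0\\0&d\end{pmatrix}\exp(td^{-1}f).
\]
On a vector of weight $\mu$ in a finite-dimensional module, $\exp(tx)$ therefore acts as
\[
\sum_{a,b\ge0}t^{a+b}(1-\gamma t)^{b-a-\mu}\,\frac{e^a}{a!}\,\frac{f^b}{b!}.
\]
The coefficient of $t^r$ is \eqref{eq:sum}. Finite-dimensional modules separate the elements of $U(\sll_2)$, so \eqref{eq:sum} equals $x^r/r!$. \qed

\section{The small $\imath$quantum group and the tensor product theorem}

In this section we assume that $\varepsilon_i=1$ for all $i$. In simply laced type this means that the order of $\zeta_i$ is odd or divisible by $4$. Under this assumption $J_i=1$ at odd nodes.

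\subsection{The coaction of $U(\m)$}

Put $b_i=\beta_iJ_i$. The elements $B_i,J_i,b_i$ generate $\Ui_\zeta$, and $\Fr(b_i)=x_i$.

\begin{thm}\label{thm:delta}
There is a unique algebra homomorphism $\delta\colon\Ui_\zeta\to\Ui_\zeta\otimes U(\m)$ such that
\[
\delta(B_i)=B_i\otimes1,\qquad\delta(J_i)=J_i\otimes1,\qquad\delta(b_i)=b_i\otimes1+1\otimes x_i .
\]
\end{thm}

We prove this in \S\ref{sec:pf:delta}. Given a $\Ui_\zeta$-module $L$ and an $\m$-module $V$, we make $L\otimes V$ a $\Ui_\zeta$-module through $\delta$. On generators one sees that $(L\otimes V)\otimes V'=L\otimes(V\otimes V')$. If $L$ is the trivial module, then $L\otimes V$ is the pullback of $V$ along $\Fr$.

\subsection{The algebra $\ui$}

Let $\ui\subset\Ui_\zeta$ be the subalgebra generated by the $B_i$ and $J_i$. Let $\ui_+$ be the kernel of its character $\Fr\colon B_i\mapsto0,\ J_i\mapsto1$.

\begin{thm}\label{thm:small}
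\leavevmode
\begin{enumerate}
\item We have $\ui=\{a\in\Ui_\zeta\mid\delta(a)=a\otimes1\}$.
\item The algebra $\Ui_\zeta$ is a free right $\ui$-module with basis $\{y(b)\mid y\in\mathcal Y\}$. The kernel of $\Fr\colon\Ui_\zeta\to U(\m)$ is $\Ui_\zeta\,\ui_+$.
\item In finite type, $\dim\ui=2^{k}\prod_{\alpha>0}\ell_\alpha$. Here $k$ is the number of even nodes, $\alpha$ runs over the positive roots of $(I,\cdot)$, and $\ell_\alpha$ is the order of $\zeta^{\alpha\cdot\alpha}$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\mathfrak u^-\subset\U^-_\zeta$ be generated by the $F_i$, and choose a monomial basis $\{z(F)\mid z\in\mathcal Z\}$ of it. By \cite[Theorems 35.1.8 and 35.4.2(b)]{L93}, the assignment $f_i\mapsto F_i^{(\ell_i)}$ defines a homomorphism $U(\n^-)\to\U^-_\zeta$, and multiplication $U(\n^-)\otimes\mathfrak u^-\to\U^-_\zeta$ is bijective.

The $J_j$ commute with $B_i$ and $\beta_i$ up to sign. Hence Proposition~\ref{prop:basis} shows that the elements
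\begin{equation}\label{eq:yzJ}
y(b)\,z(B)\,J\qquad(y\in\mathcal Y,\ z\in\mathcal Z,\ J\in\Gamma)
\end{equation}
form a basis of $\Ui_\zeta$. Let $\mathfrak v$ be the span of the $z(B)J$. Then $\mathfrak v\subset\ui$, and $\delta(a)=a\otimes1$ for all $a\in\ui$.

Write a nonzero $a\in\Ui_\zeta$ as $\sum_yy(b)a_y$ with $a_y\in\mathfrak v$, and let $n$ be the greatest length of a word $y$ with $a_y\ne0$. Modulo tensors whose second factor is a word of length less than $n$,
\[
\delta(a)\equiv\sum_{|y|=n}a_y\otimes y(x).
\]
By Theorem~\ref{thm:pres}(2), the equality $\delta(a)=a\otimes1$ forces $n=0$, that is, $a\in\mathfrak v$. This proves (1) and shows that $\ui=\mathfrak v$.

The freeness in (2) now follows from \eqref{eq:yzJ}. We have $\Fr(a)=\sum_yy(x)\Fr(a_y)$ with scalars $\Fr(a_y)$, which gives the kernel.

In finite type the positive roots of $\g^*$ correspond to the $\ell_\alpha\alpha$. So the graded dimension of $\mathfrak u^-$ is $\prod_{\alpha>0}(1-e^{-\ell_\alpha\alpha})/(1-e^{-\alpha})$. As $|\Gamma|=2^k$, we obtain (3).
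\end{proof}

At odd order the dimension of the small $\imath$quantum group was computed in \cite{BS21}.

\subsection{The simple $\Ui_\zeta$-modules}

All modules in this subsection are finite-dimensional, and $\Irr$ denotes the set of isomorphism classes of simple ones. Call a $\Ui_\zeta$-module \emph{restricted} if it is simple over $\ui$.

\begin{thm}\label{thm:St}
\leavevmode
\begin{enumerate}
\item If $L$ is restricted and $V$ is a simple $\m$-module, then $L\otimes V$ is simple.
\item Every simple $\Ui_\zeta$-module has this form.
\item Two such modules $L\otimes V$ and $L'\otimes V'$ are isomorphic if and only if $L'\cong L\otimes\chi$ and $V\cong\chi\otimes V'$ for a one-dimensional $\m$-module $\chi$.
\item In finite type every simple $\ui$-module extends to $\Ui_\zeta$. Once an extension of each is fixed, the tensor product gives a bijection
\[
\Irr(\ui)\times\Irr(\m)\longrightarrow\Irr(\Ui_\zeta).
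\]
\end{enumerate}
\end{thm}

\begin{proof}
For a Lie polynomial $r$ in variables indexed by $I$, we have $\delta(r(b))=r(b)\otimes1+1\otimes r(x)$. For $a\in\ui$, we have $\delta([b_i,a])=[b_i,a]\otimes1$. So Theorem~\ref{thm:small}(1) yields
\begin{equation}\label{eq:normal}
[b_i,\ui]\subset\ui,\qquad\text{and}\qquad r(b)\in\ui\ \text{ whenever }r(x)=0 .
\end{equation}

(1) The image of $\Ui_\zeta$ in $\End(L\otimes V)$ contains $\End(L)\otimes1$. It then contains every $1\otimes x_i$, and so it is all of $\End(L\otimes V)$.

(2) Let $N$ be simple, and let $A$ be the image of $\ui$ in $\End(N)$. By \eqref{eq:normal}, each $\ad b_i$ is a derivation of $A$. It exponentiates to a one-parameter group of automorphisms, so it preserves the radical of $A$ and kills its central idempotents.

Thus $\operatorname{rad}(A)N$ is a proper submodule, hence zero, and $A$ is semisimple. Each central idempotent of $A$ is an endomorphism of $N$, so $A$ is simple. We may therefore write $N=L\otimes V$ as a vector space, with $A=\End(L)\otimes1$. All derivations of $A$ are inner, so $b_i$ acts as
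\[
d_i\otimes1+1\otimes y_i,\qquad d_i\in\End(L),\quad y_i\in\End(V),\quad\operatorname{tr}y_i=0 .
\]

Suppose $r(x)=0$. By \eqref{eq:normal}, $r(d)\otimes1+1\otimes r(y)$ lies in $A$, so $r(y)$ is a scalar. It has trace zero, so it vanishes. Hence $x_i\mapsto y_i$ makes $V$ an $\m$-module.

Let $\Omega\in V\otimes V^*$ be the canonical invariant. Then $L\otimes\Omega$ is a submodule of the $\Ui_\zeta$-module $N\otimes V^*$, and $b_i$ acts on it by $d_i$. This makes $L$ a restricted module, and $N=L\otimes V$ as a $\Ui_\zeta$-module. The module $V$ is simple because $N$ is.

(3) We first compare two restricted modules $L$ and $L'$ having the same underlying $\ui$-module. Let $b_i$ act on them by $d_i$ and $d_i'$. By \eqref{eq:normal}, $d'_i-d_i$ commutes with $\ui$, so it is a scalar $\chi_i$. If $r(x)=0$, then $r(d')=r(d)$ by \eqref{eq:normal}, while $r(d')=r(d)+r(\chi)$. So $x_i\mapsto\chi_i$ is a character $\chi$ of $\m$, and $L'=L\otimes\chi$.

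Now suppose $L\otimes V\cong L'\otimes V'$. Then $L\cong L'$ over $\ui$, so $L'\cong L\otimes\chi$ for some $\chi$. An isomorphism $L\otimes V\to L\otimes(\chi\otimes V')$ commutes with $\End(L)\otimes1$, and thus has the form $1\otimes\varphi$. It commutes with the $b_i$, so $\varphi$ is $\m$-linear. The converse is clear.

(4) Let $0\ne a\in\ui$. By Proposition~\ref{prop:basis}, for some $p$ the lowest component of $a\one_p$ is $y\one_p$ with $0\ne y\in\U^-_\zeta$. If $\la\in p$ is sufficiently dominant, then $y$ does not kill the highest weight vector of the Weyl module of highest weight $\la$. Hence $a$ does not kill it either.

Since $\dim\ui<\infty$, some finite sum of Weyl modules is faithful over $\ui$. Every simple $\ui$-module is a composition factor of this sum, so it occurs in a simple $\Ui_\zeta$-module. By (2) it extends. The bijection follows from (1)--(3) and the first paragraph of the proof of (3).
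\end{proof}

\begin{example}
In type $A_{2r}$ the algebra $\Ui$ deforms $U(\mathfrak{so}_{2r+1})$. The factor $V$ runs over the simple $\mathfrak{so}_{2r+1}$-modules when the order of $\zeta_i$ is odd. By Example~\ref{ex:A}, it runs over the simple $\mathfrak{sp}_{2r}$-modules when the order is divisible by $4$.
\end{example}

\subsection{Proof of Theorem~\ref{thm:delta}}\label{sec:pf:delta}

Uniqueness is clear. For existence we compute the usual action on a tensor product, and then remove its signs by a conjugation.

(1) Regard $W=\Udot^*$ as a left $\Udot_\zeta$-module through $\Fr$. It is faithful over $U(\g^*)$. On $W$ the element $K_i$ acts by the function $\kappa_i\colon\mu\mapsto\zeta_i^{\ell_i\mu_i}$. We have $\kappa_i^2=1$, and $\kappa_i^{\ell_i}=1$ because $\varepsilon_i=1$.

Let $N$ be a weight module for $\Udot_\zeta$. By \eqref{eq:Delta} and \eqref{eq:Frgen}, each $g\in\{F_i,\Y_i,K_i^{\pm1}\}$ acts on $N\otimes W$ as $g\otimes\kappa_i$. Hence $J_i$ acts as $J_i\otimes1$. The element $R_i$ acts as $R_i\otimes1$, since its monomials satisfy $a+b\equiv\ell_i\pmod 2$.

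The divided powers of exponent strictly between $0$ and $\ell_i$ kill $W$. So $F_i^{(\ell_i)}$, $\Y_i^{(\ell_i)}$ and $C_i$ act as
\[
F_i^{(\ell_i)}\otimes1+1\otimes f_i,\qquad\Y_i^{(\ell_i)}\otimes1+1\otimes e_i,\qquad C_i\otimes1+1\otimes h_i .
\]
By Theorem~\ref{thm:beta}, the generators $B_i$ and $b_i$ therefore act on $N\otimes W$ as
\begin{equation}\label{eq:action}
B_i\otimes\kappa_i\qquad\text{and}\qquad b_i\otimes1+J_i\otimes(e_i+f_i)+1\otimes\gamma_ih_i .
\end{equation}

(2) For $\la\in X$, let $t_\la$ be the automorphism of $\g^*$ which fixes each $h_j$ and multiplies $e_j$ and $f_j$ by $J_j(\la)$. Then $t_\la t_{\la'}=t_{\la+\la'}$ and $t_\la^2=1$. On $\one_\la N\otimes W$, the last two terms in \eqref{eq:action} add up to $1\otimes t_\la(x_i)$.

Conjugation by $\kappa_i$ multiplies $e_j$ and $f_j$ by the sign
\[
\zeta_i^{\ell_ia^*_{ij}}=\zeta_i^{\ell_ja_{ij}}=\zeta_j^{\ell_ja_{ji}}=J_j(\alpha_i).
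\]
So it coincides with $t_{\alpha_i}$.

Now take $N=\Udot_\zeta\one_\la$. Its component $N_\nu$ of degree $\nu=\sum\nu_ii\in\Z[I]$ has weight $\la+\sum\nu_i\alpha_i$. Let $\Pi$ be the operator on $N\otimes W$ which acts on $N_\nu\otimes W$ as $1\otimes\prod_i\kappa_i^{\nu_i}$.

The components of $B_i$ have degree $\pm i$, so $\Pi$ conjugates $B_i\otimes\kappa_i$ to $B_i\otimes1$. The components of $b_i$ have degree in $(\ell_i+2\Z)i$, so $\Pi$ commutes with $b_i\otimes1$. It also commutes with $J_i\otimes1$, and on $N_\nu\otimes W$ it conjugates $1\otimes t_{\la+\sum\nu_j\alpha_j}(x_i)$ to $1\otimes t_\la(x_i)$. Hence $\Ui_\zeta$ acts on $\Udot_\zeta\one_\la\otimes W$ by
\begin{equation}\label{eq:twisted}
B_i\mapsto B_i\otimes1,\qquad J_i\mapsto J_i\otimes1,\qquad b_i\mapsto b_i\otimes1+1\otimes t_\la(x_i).
\end{equation}

(3) Take any relation among the $B_i,J_i,b_i$ in $\Ui_\zeta$, and substitute into it the proposed values of $\delta$. Write the result as $\sum_ka_k\otimes y_k$, with the $y_k\in U(\m)$ linearly independent. By \eqref{eq:twisted}, $\sum_ka_k\otimes t_\la(y_k)$ kills $\Udot_\zeta\one_\la\otimes W$. The $t_\la(y_k)$ are linearly independent operators on $W$, so $a_k\one_\la=0$ for all $k$ and all $\la$. Proposition~\ref{prop:basis}(1) now gives $a_k=0$. Thus $\delta$ respects every relation. \qed

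\begin{thebibliography}{BeW18}\frenchspacing

\bibitem[AHV98]{AHV98} J. Adams, J.-S. Huang and D. Vogan,
{\em Functions on the model orbit in $E_8$}, Represent. Theory {\bf 2} (1998), 224--263.

\bibitem[BS21]{BS21} H. Bao and T. Sale,
{\em Quantum symmetric pairs at roots of $1$}, Adv. Math. {\bf 380} (2021), 107576.

\bibitem[BSo22]{BSo22} H. Bao and J. Song,
{\em Symmetric subgroup schemes, Frobenius splittings, and quantum symmetric pairs}, arXiv:2212.13426.

\bibitem[BW18]{BW18} H. Bao and W. Wang,
{\em Canonical bases arising from quantum symmetric pairs}, Invent. Math. {\bf 213} (2018), 1099--1177.

\bibitem[BW21]{BW21} H. Bao and W. Wang,
{\em Canonical bases arising from quantum symmetric pairs of Kac--Moody type}, Compos. Math. {\bf 157} (2021), 1507--1537.

\bibitem[BeW18]{BeW18} C. Berman and W. Wang,
{\em Formulae of $\imath$-divided powers in $\U_q(\sll_2)$}, J. Pure Appl. Algebra {\bf 222} (2018), 2667--2702.

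\bibitem[Be89]{Be89} S. Berman,
{\em On generators and relations for certain involutory subalgebras of Kac--Moody Lie algebras}, Comm. Algebra {\bf 17} (1989), 3165--3185.

\bibitem[CPS80]{CPS80} E. Cline, B. Parshall and L. Scott,
{\em On the tensor product theorem for algebraic groups}, J. Algebra {\bf 63} (1980), 264--267.

\bibitem[De77]{De77} M. Demazure,
{\em Automorphismes et d\'eformations des vari\'et\'es de Borel}, Invent. Math. {\bf 39} (1977), 179--186.

\bibitem[DP08]{DP08} J. Draisma and J. in 't panhuis,
{\em Constructing simply laced Lie algebras from extremal elements}, Algebra Number Theory {\bf 2} (2008), 551--572.

\bibitem[GZ84]{GZ84} I. Gelfand and A. Zelevinsky,
{\em Models of representations of classical groups and their hidden symmetries}, Funct. Anal. Appl. {\bf 18} (1984), 183--198.

\bibitem[Ka90]{Ka90} V. Kac,
{\em Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

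\bibitem[Ko14]{Ko14} S. Kolb,
{\em Quantum symmetric Kac--Moody pairs}, Adv. Math. {\bf 267} (2014), 395--469.

\bibitem[Le99]{Le99} G. Letzter,
{\em Symmetric pairs for quantized enveloping algebras}, J. Algebra {\bf 220} (1999), 729--767.

\bibitem[Lu07]{Lu07} D. Luna,
{\em La vari\'et\'e magnifique mod\`ele}, J. Algebra {\bf 313} (2007), 292--319.

\bibitem[L89]{L89} G. Lusztig,
{\em Modular representations and quantum groups}, Contemp. Math. {\bf 82} (1989), 59--77.

\bibitem[L93]{L93} G. Lusztig,
{\em Introduction to quantum groups}, Progress in Mathematics {\bf 110}, Birkh\"auser, Boston, 1993.

\bibitem[SZ26a]{SZ26a} J. Song and W. Zhang,
{\em Representations of quantum symmetric pairs at roots of unity}, arXiv:2601.19670.

\bibitem[SZ26b]{SZ26b} J. Song and W. Zhang,
{\em Quantum symmetric spaces at roots of $1$}, arXiv:2610.25624.

\bibitem[St20]{St20} J. Stokman,
{\em Generalized Onsager algebras}, Algebr. Represent. Theory {\bf 23} (2020), 1523--1541.

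\bibitem[W23]{W23} W. Wang,
{\em Quantum symmetric pairs}, International Congress of Mathematicians 2022, Vol. 4, EMS Press, 2023, 3080--3102.

\end{thebibliography}
\end{document}
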